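\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}

\newcommand{\YF}{\mathbb{YF}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\labelenumi}{\arabic{enumi})}

\title{A short proof of the ergodicity of the Martin boundary\\
of the Young--Fibonacci graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section{Introduction}

Goodman and Kerov \cite{GK} conjectured that the Martin boundary of the
Young--Fibonacci graph consists of ergodic measures. The proof was completed
by Bochkov and Evtushevsky in the preprints \cite{I,II}; their journal paper
is \cite{BE}. This note gives a short, self-contained proof.

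The graph, introduced by Stanley \cite{St} and Fomin \cite{Fo}, has as its
vertices the finite words in the letters $1$ and $2$. The rank of a word is
the sum of its letters. One goes up along an edge by
\begin{enumerate}
\item turning the leftmost $1$ into a $2$, or
\item inserting a $1$ at any place that has no $1$ to its left.
\end{enumerate}

The boundary was determined in \cite{GK}. Its points are of two kinds:
\begin{enumerate}
\item the Plancherel measure;
\item the measures $\mu_{w,\beta}$, where $w$ is an infinite word with sparse
twos and $\beta\in(0,1]$ (see Remark~\ref{r:list}).
\end{enumerate}

Gnedin and Kerov \cite{GnK} proved that the Plancherel measure is ergodic.
The papers \cite{I,II} prove a law of large numbers for $\mu_{w,\beta}$.
The case $\beta=1$ is handled in \cite{I} by estimating numbers of paths.
The case $\beta<1$ is reduced to it in \cite{II}, using the path-counting
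formula of \cite{Enum} and a majorization of the measure by ``magic tables''.
The result is extended to the $r$-differential graphs in \cite{Er}.
(The comparison here is with the preprints; the text of \cite{BE} has not
been consulted.)

Our proof treats all boundary points at once. Fix a word $s$ of rank at least
$2$, and consider the probability that a random path passes through $s$ and
keeps the suffix $s$ from then on. For a uniformly random path to a given
vertex, this probability is an explicit product. The main observation is that
it is also a \emph{continuous} affine function of the measure, because it is
the sum of a series with a telescoping majorant. The law of large numbers then
follows from the equality case of Jensen's inequality.

Several ingredients come from earlier work. The fact that a suffix can change
only across a block of leading twos is used for an upper bound in
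\cite[Lemma~1]{I}, and paths are sorted by the suffix they preserve in
\cite{Er}. The products $\pi_k$ and the coordinates $(w,\beta\pi(w))$ go back
to \cite{GK}, and Proposition~\ref{p:rho} is a form of
\cite[Proposition~8.6]{GK}. Lemma~\ref{l:sep} uses the orthogonality of the
kernel of the down operator to the image of the up operator, familiar from
\cite{St}. Deducing ergodicity from a law of large numbers is Vershik's
ergodic method, as in \cite{GnK,II}.

The key statements are Theorem~\ref{t:boundary}, which recovers the
description of the boundary, and Theorem~\ref{t:lln}, the law of large
numbers. The conjecture itself is Corollary~\ref{c:main}. Apart from the
definition of the graph, no result of the papers above is assumed.

\section{Preparation for the proof of the conjecture}

\begin{notation}
We write $\YF$ for the set of finite words, $\varepsilon$ for the empty word,
$|x|$ for the rank of $x$, and $x\nearrow y$ for an upward edge. The number of
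upward paths from $x$ to $y$ is $d(x,y)$, and $D(y):=d(\varepsilon,y)$. The
word consisting of $a$ twos is $2^a$.
\end{notation}

\begin{notation}
Let $\YF_\infty$ be the compact space of left-infinite words
$\ldots\alpha_2\alpha_1$ with the product topology. For a finite or infinite
word $x$, put $\chi_s(x):=1$ if $x$ ends in the finite word $s$, and
$\chi_s(x):=0$ otherwise. The set of \emph{positions of twos} in $x$ is
\[
G(x):=\{\,|y|+1:\ x\text{ ends in }2y\,\}.
\]
\end{notation}

The rules for edges have a familiar recursive form \cite[\S2]{GK}: the only
lower neighbour of $1x$ is $x$, and the lower neighbours of $2x$ are the upper
neighbours of $x$. Equivalently,
\begin{equation}\label{e:up}
\text{the upper neighbours of $s$ are $1s$ and the words $2r$ with $r\nearrow s$.}
\end{equation}

\begin{proposition}[well known]\label{p:dim}
Let $x\in\YF$. Then
\[
\sum_{y:\,x\nearrow y}D(y)=(|x|+1)D(x),\qquad D(x)=\prod_{g\in G(x)}g .
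\]
\end{proposition}

\begin{proof}
We have $D(1x)=D(x)$, and the sum on the left is $D(2x)$. By \eqref{e:up} and
induction on $|x|$,
\[
D(2x)=D(1x)+\sum_{r\nearrow x}D(2r)=D(x)+|x|\sum_{r\nearrow x}D(r)=(|x|+1)D(x).
\]
Both formulas follow.
\end{proof}

\begin{definition}
A function $\varphi\colon\YF\to[0,\infty)$ is \emph{harmonic} if
$\varphi(\varepsilon)=1$ and $\varphi(x)=\sum_{y:\,x\nearrow y}\varphi(y)$ for
all $x$. It defines a probability measure $\mu_\varphi$ on infinite paths
$\varepsilon=t_0\nearrow t_1\nearrow\cdots$, in which each initial segment
ending at $v$ has probability $\varphi(v)$. These measures are called
\emph{central}, and $\E_\varphi$ denotes expectation under $\mu_\varphi$.
A central measure is \emph{ergodic} if it is an extreme point of the convex
set of central measures.
\end{definition}

Thus $\mu_\varphi(t_n=u)=D(u)\varphi(u)$ when $|u|=n$. By
Proposition~\ref{p:dim}, the function $\varphi_P(v):=D(v)/|v|!$ is harmonic.
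It defines the \emph{Plancherel measure}.

\begin{definition}
For $u\in\YF$ put $K_u(v):=d(v,u)/D(u)$. The \emph{Martin boundary} consists
of the pointwise limits of sequences $K_{u_m}$ with $|u_m|\to\infty$. Such
limits are harmonic, since $K_u$ satisfies the harmonic equation at all
vertices of rank less than $|u|$. We identify them with their central measures.
\end{definition}

\begin{notation}
Let $X$ be the set of functions $f$ on $\YF$ with $0\le f(v)\le 1/D(v)$ for
all $v$. It is convex, and is compact and metrizable under pointwise
convergence.
\end{notation}

The set $X$ contains every harmonic function, because $D(v)\varphi(v)$ is a
probability. It contains every $K_u$, because $D(v)\,d(v,u)\le D(u)$.

\begin{notation}
For a finite or infinite word $x$ and $k\ge1$, put
\[
\pi_k(x):=\prod_{g\in G(x),\ g>k}\Bigl(1-\frac kg\Bigr),\qquad \pi(x):=\pi_1(x).
\]
To $u\in\YF$ we attach the point $z(u):=(1^\infty u,\ \pi(u))$ of the compact
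metrizable space $Z:=\YF_\infty\times[0,1]$.
\end{notation}

\begin{proposition}\label{p:rho}
Let $k\ge2$. There is a continuous function
$\rho_k\colon\YF_\infty\to(0,\infty)$ such that
\[
\pi_k(u)=\rho_k(1^\infty u)\,\pi(u)^k\qquad\text{for all }u\in\YF .
\]
\end{proposition}

\begin{proof}
Put $\theta_j(g):=1-j/g$ for $g>j$ and $\theta_j(g):=1$ for $g\le j$. Then
\[
c_g:=\log\theta_k(g)-k\log\theta_1(g)=O(g^{-2}).
\]
Take $\rho_k(w):=\exp\sum_{g\in G(w)}c_g$. The identity holds because
$G(1^\infty u)=G(u)$. The function is continuous because $\sum_g|c_g|<\infty$
and the condition $g\in G(w)$ involves only the last $g$ letters of $w$.
\end{proof}

\section{Suffix functionals}

From now on, the index $s$ of $L_s$ and $F_s$ ranges over the finite words of
rank at least $2$.

\begin{definition}
For $f\in X$ and a nonempty word $r$, put
\[
H_f(r):=\sum_{a\ge0}D(2^a)\,f(2^{a+1}r).
\]
The \emph{suffix functional} of $s$ is
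\[
L_s(f):=f(s)-\sum_{r\nearrow s}H_f(r).
\]
\end{definition}

\begin{lemma}\label{l:cont}
The series $H_f(r)$ converges uniformly in $f\in X$. Hence each $L_s$ is a
continuous affine function on $X$.
\end{lemma}

\begin{proof}
Since $|r|\ge1$, the $a+1$ leading twos of $2^{a+1}r$ have positions at least
$2,4,\ldots,2a+2$. By Proposition~\ref{p:dim},
\[
0\le D(2^a)f(2^{a+1}r)\le\frac{D(2^a)}{D(2^{a+1}r)}
\le\frac{1\cdot3\cdots(2a-1)}{2\cdot4\cdots(2a+2)}=b_a-b_{a+1},
\]
where $b_a:=\prod_{i=1}^a\frac{2i-1}{2i}$. The sum of this majorant is at most
$b_0=1$.
\end{proof}

\begin{notation}
Define a continuous function on $Z$ by
\[
F_s(w,p):=\frac{\chi_s(w)\,\rho_{|s|}(w)\,p^{|s|}}{D(s)} .
\]
\end{notation}

\begin{lemma}\label{l:paths}
Let $u\in\YF$ and $|u|\ge|s|$. Then $L_s(K_u)=F_s(z(u))$.
\end{lemma}

\begin{proof}
Put $k:=|s|$ and consider the upper neighbours of a word $xs$. They include
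all the words $ys$ with $x\nearrow y$. If $x$ contains a $1$, there are no
others, since both operations act inside $x$. If $x=2^a$, the others arise by
replacing $s$ with one of its upper neighbours different from $1s$. By
\eqref{e:up}, these are the words $2^{a+1}r$ with $r\nearrow s$. None of them
ends in $s$, since $|r|=k-1$ and $|2r|=k+1$.

So the paths from $s$ whose vertices all end in $s$ are exactly the paths from
$\varepsilon$ with $s$ appended to every vertex. Any other path from $s$ loses
the suffix for the first time along an edge $2^as\nearrow2^{a+1}r$ with
$r\nearrow s$. The number of paths to $u$ that do so along a given edge is
$D(2^a)\,d(2^{a+1}r,u)$. Therefore
\[
d(s,u)-\sum_{r\nearrow s}\sum_{a\ge0}D(2^a)\,d(2^{a+1}r,u)=
\begin{cases}
D(x)&\text{if }u=xs,\\
0&\text{if $u$ does not end in $s$.}
\end{cases}
\]
The left side is $D(u)L_s(K_u)$. If $u=xs$, then $G(u)$ consists of the
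elements of $G(s)$, which are less than $k$, and the numbers $g+k$ with
$g\in G(x)$. Proposition~\ref{p:dim} then gives $D(x)/D(u)=\pi_k(u)/D(s)$.
In both cases, then,
\[
L_s(K_u)=\chi_s(u)\,\pi_k(u)/D(s).
\]
It remains to apply Proposition~\ref{p:rho} and to note that
$\chi_s(u)=\chi_s(1^\infty u)$ when $|u|\ge k$.
\end{proof}

\begin{remark}
The same decomposition shows that, for harmonic $\varphi$, the number
$D(s)L_s(\varphi)$ is the $\mu_\varphi$-probability that $t_n$ ends in $s$ for
all $n\ge|s|$. This explains the definition but is not needed below.
\end{remark}

\begin{lemma}\label{l:sep}
Let $\varphi$ and $\varphi'$ be harmonic.
\begin{enumerate}
\item If $L_s(\varphi)=L_s(\varphi')$ for all $s$, then $\varphi=\varphi'$.
\item If $L_s(\varphi)=0$ for all $s$, then $\varphi=\varphi_P$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case 1) put $\psi:=\varphi-\varphi'$ and $h:=H_\varphi-H_{\varphi'}$.
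In case 2) put $\psi:=\varphi-\varphi_P$ and
$h(r):=H_\varphi(r)-D(r)/(|r|+1)!$. In either case
\[
\psi(s)=\sum_{r\nearrow s}h(r)\qquad\text{whenever }|s|\ge2 .
\]
Every harmonic function equals $1$ in ranks $0$ and $1$, so $\psi$ vanishes
there. If $n\ge2$ and $\psi$ vanishes in rank $n-1$, then
\[
\sum_{|s|=n}\psi(s)^2
=\sum_{|r|=n-1}h(r)\sum_{s:\,r\nearrow s}\psi(s)
=\sum_{|r|=n-1}h(r)\psi(r)=0 .
\]
By induction, $\psi=0$.
\end{proof}

\section{Proof of the first key theorem}

\begin{theorem}\label{t:boundary}
Let $|u_m|\to\infty$ and $z(u_m)\to(w,p)\in Z$. Then $K_{u_m}$ converges to a
harmonic function $\varphi_{w,p}$, which is characterized by
\begin{equation}\label{e:values}
L_s(\varphi_{w,p})=F_s(w,p)\qquad\text{for all }s .
\end{equation}
If $p=0$, then $\varphi_{w,p}=\varphi_P$. Every point of the Martin boundary
arises in this way.
\end{theorem}

\begin{proof}
Every limit point of $(K_{u_m})$ in the compact space $X$ is harmonic, and it
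satisfies \eqref{e:values} by Lemmas~\ref{l:cont} and~\ref{l:paths}. By
Lemma~\ref{l:sep} there is only one such function, and it is $\varphi_P$ when
$p=0$. Finally, $Z$ is compact, so any sequence defining a boundary point has
a subsequence along which $z(u_m)$ converges.
\end{proof}

\begin{remark}\label{r:list}
This is the list of Goodman and Kerov. For each suffix $y$ of $w$ we have
$\pi(u_m)\le\pi(y)$ for large $m$, so $p\le\pi(w)$. If $p>0$, then
$\beta:=p/\pi(w)\in(0,1]$, and the measure of $\varphi_{w,p}$ is the one
denoted by $\mu_{w,\beta}$.

Every pair with $\pi(w)>0$ and $\beta\in(0,1]$ occurs. Indeed, let $w_m$
consist of the last $m$ letters of $w$, and take $u_m=2^bw_m$ with the least
$b$ such that $\pi(2^bw_m)\le\beta\pi(w_m)$. Each added two multiplies $\pi$
by at least $m/(m+1)$, so $\pi(u_m)\to\beta\pi(w)$. The value $p=0$ occurs for
$u_m=2^m$.
\end{remark}

\section{Proof of the second key theorem}

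\begin{lemma}\label{l:mean}
Let $\varphi$ be any harmonic function. Then, for every $s$,
\[
\lim_{n\to\infty}\E_\varphi F_s(z(t_n))=L_s(\varphi).
\]
\end{lemma}

\begin{proof}
The function $f_n:=\E_\varphi K_{t_n}$ is a finite convex combination of
elements of $X$. For $n\ge|v|$, iterating the harmonic equation gives
\[
f_n(v)=\sum_{|u|=n}d(v,u)\varphi(u)=\varphi(v),
\]
so $f_n\to\varphi$ in $X$. By Lemmas~\ref{l:cont} and~\ref{l:paths}, for
$n\ge|s|$ we have $\E_\varphi F_s(z(t_n))=L_s(f_n)$, and this tends to
$L_s(\varphi)$.
\end{proof}

\begin{theorem}\label{t:lln}
Let $\varphi=\varphi_{w,p}$ be a point of the Martin boundary. Then, in
$\mu_\varphi$-probability,
\begin{enumerate}
\item $\pi(t_n)\to p$;
\item $1^\infty t_n\to w$, provided that $p>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $(W,Q)$ be a limit in distribution of $z(t_n)$ along some subsequence.
Since $Z$ is compact, it suffices to show that almost surely $Q=p$ and, if
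$p>0$, also $W=w$. By Lemma~\ref{l:mean}, \eqref{e:values} and the continuity
of $F_s$, every word $s$ of rank $k\ge2$ satisfies
\begin{equation}\label{e:moments}
\E\bigl[\chi_s(W)\,\rho_k(W)\,Q^k\bigr]=\chi_s(w)\,\rho_k(w)\,p^k .
\end{equation}

First let $s$ be a word that is not a suffix of $w$. The right side of
\eqref{e:moments} is zero and $\rho_k>0$, so $\chi_s(W)Q=0$ almost surely.
There are countably many such $s$, and every infinite word other than $w$ ends
in one of them. Hence
\begin{equation}\label{e:either}
\text{almost surely, }Q=0\text{ or }W=w .
\end{equation}

Now let $s$ be a suffix of $w$. By \eqref{e:either}, the random variable in
\eqref{e:moments} is almost surely $\rho_k(w)Q^k$, so $\E Q^k=p^k$. Taking two
suffixes of $w$, of ranks $2\le k<l$, we obtain
\[
\E\bigl[(Q^k)^{l/k}\bigr]=p^l=\bigl(\E Q^k\bigr)^{l/k}.
\]
This is equality in Jensen's inequality for the strictly convex function
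$x\mapsto x^{l/k}$. So $Q$ is almost surely constant, and the constant is $p$.
If $p>0$, then \eqref{e:either} gives $W=w$ almost surely.
\end{proof}

\begin{remark}
For $p=\beta\pi(w)>0$, Theorem~\ref{t:lln} contains the two key theorems of
\cite{II} (Theorems~3 and~5 there, $\beta<1$) and the two results of \cite{I}
on which they rest (Corollaries~3 and~4 there, $\beta=1$).
\end{remark}

\section{Completion of the proof of the conjecture}

\begin{corollary}\label{c:main}
Every measure in the Martin boundary of the Young--Fibonacci graph is ergodic.
\end{corollary}

\begin{proof}
By Theorem~\ref{t:boundary}, the measure is $\mu_\varphi$ with
$\varphi=\varphi_{w,p}$. By Theorem~\ref{t:lln}, for every $s$,
\begin{equation}\label{e:prob}
F_s(z(t_n))\to F_s(w,p)\qquad\text{in $\mu_\varphi$-probability.}
\end{equation}
For $p>0$ this uses the continuity of $F_s$. For $p=0$ it uses the bound
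$0\le F_s(z(t_n))\le\pi(t_n)^{|s|}\max\rho_{|s|}$.

Suppose that $\mu_\varphi=\lambda\mu_{\varphi'}+(1-\lambda)\mu_{\varphi''}$
with $\varphi',\varphi''$ harmonic and $0<\lambda<1$. Then
$\mu_{\varphi'}\le\mu_\varphi/\lambda$, so \eqref{e:prob} also holds in
$\mu_{\varphi'}$-probability. Since $F_s$ is bounded, Lemma~\ref{l:mean} and
\eqref{e:values} give
\[
L_s(\varphi')=\lim_{n\to\infty}\E_{\varphi'}F_s(z(t_n))=F_s(w,p)=L_s(\varphi)
\]
for all $s$. By Lemma~\ref{l:sep}, $\varphi'=\varphi$, and then
$\varphi''=\varphi$ as well.
\end{proof}

\end{document}
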